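\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\Irr{{\rm Irr}}
\def\IBr{{\rm IBr}}
\def\End{{\rm End}}
\def\Ind{{\rm Ind}}
\def\Br{{\rm Br}}
\def\Aut{{\rm Aut}}
\def\SU{{\rm SU}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Which Morita equivalent blocks with an endopermutation source are $p$-permutation equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
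Let two blocks be Morita equivalent via a bimodule with an endopermutation source $V$. We prove that a $p$-permutation equivalence inducing the same identification of defect groups exists only if the class of $V$ lies in the subgroup of the Dade group generated by relative syzygies. This is the converse of a recent theorem of Huang. The proof uses a parity invariant of blocks with generalized quaternion defect groups. We classify nilpotent blocks up to splendid Rickard equivalence, $p$-permutation equivalence and global isotypy. In particular, we find a nilpotent block which is globally isotypic, but not $p$-permutation equivalent, to its defect group algebra.
\end{abstract}

\section{Introduction}\label{s1}

We fix a $p$-modular system $(K,\O,k)$ in which $k$ is algebraically closed and $K$ splits every finite group that occurs. For a finite $p$-group $P$, let $D(P)$ be the Dade group of $P$ over $k$ and $D^\Omega(P)$ the subgroup generated by the relative syzygies. By Bouc's classification \cite{Bouc}, the two groups can differ only when $p=2$.

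A splendid Rickard equivalence between two blocks yields a $p$-permutation equivalence, which in turn yields a global isotypy \cite[Section 15]{BP}. Huang has compared these three notions with Morita equivalences having an endopermutation source. Such a Morita equivalence always gives an almost global isotypy \cite{H1}. On the other hand, $\SU_3(2)$ has a nilpotent $2$-block, with a $3$-dimensional endotrivial source, that is not globally isotypic to $\O Q_8$ \cite[Theorem 1.1]{H2}; the proof applies to all nilpotent blocks with defect group $Q_8$ and such a source. More recently, Huang showed that the blocks are splendidly Rickard equivalent whenever the source $V$ satisfies $[V]\in D^\Omega(P)$ \cite[Theorem 1.2]{H3}. He guessed that each of the three equivalences forces $[V]\in D^\Omega(P)$ \cite[Guess 1.3]{H3}. The difficulty is that one must exclude equivalences that are unrelated to the given bimodule.

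A Morita equivalence $M$ with an endopermutation source identifies the defect groups and the fusion systems of the two blocks, and so does a $p$-permutation equivalence. We call the latter \emph{compatible with $M$} if the two identifications agree; see \ref{void:setting}. Our main result holds for arbitrary blocks.

\begin{theorem}\label{thm:main}
Let $b$ and $c$ be blocks of $\O G$ and $\O H$. Let $M$ be a bimodule inducing a Morita equivalence between $kGb$ and $kHc$, with an endopermutation $kP$-source $V$. The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $[V]\in D^\Omega(P)$.
\item[\rm (ii)] There is a splendid Rickard equivalence between $b$ and $c$ compatible with $M$.
\item[\rm (iii)] There is a $p$-permutation equivalence between $b$ and $c$ compatible with $M$.
\end{enumerate}
The words ``compatible with $M$'' may be omitted if one of the blocks is principal, or if $P$ is generalized quaternion. In the latter case the conditions are also equivalent to:
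\begin{enumerate}
\item[\rm (iv)] $b$ and $c$ are globally isotypic.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is Huang's; our contribution is the converse. Compatibility cannot be omitted in general (Remark \ref{rem:swap}). Taking $\O Hc=\O Q_8$ and $\dim_kV=3$ recovers \cite[Theorem 1.1 (ii)]{H2}. The proof also gives the following.

\begin{corollary}\label{cor:principal}
An endopermutation source of a Morita equivalence between two principal blocks always has its class in $D^\Omega(P)$. Hence two such blocks are splendidly Rickard equivalent.
\end{corollary}

For nilpotent blocks we obtain a classification under all three equivalences. Write $V[Q]$ for the slashed module of $V$ at $Q$. We say that $v\in D(P)$ \emph{admits central signs} if, for the indecomposable module $V$ in the class $v$, there is a conjugation-invariant function $\varepsilon$ from the subgroups of $P$ to $\{\pm1\}$ such that
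\begin{equation}\label{eq:signs}
u\mapsto\varepsilon(Q\la u\ra)\dim_kV[Q\la u\ra]
\end{equation}
is a generalized character of $C_P(Q)$ for every $Q\leq P$.

\begin{theorem}\label{thm:nilpotent}
Let $p=2$. Let $b$ and $c$ be nilpotent blocks with defect groups $P$ and $P'$, and let $v_b\in D(P)$ and $v_c\in D(P')$ be the classes of sources of their simple modules.
\begin{enumerate}
\item[\rm (i)] The blocks are splendidly Rickard equivalent if and only if they are $2$-permutation equivalent, if and only if $v_b-\varphi^*v_c\in D^\Omega(P)$ for some isomorphism $\varphi:P\to P'$. The equivalence classes of nilpotent blocks with defect group $P$ correspond bijectively to the $\Aut(P)$-orbits on $D(P)/D^\Omega(P)$.
\item[\rm (ii)] The blocks are globally isotypic if and only if $v_b-\varphi^*v_c$ admits central signs for some isomorphism $\varphi:P\to P'$.
\end{enumerate}
\end{theorem}

These two criteria are different:

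\begin{theorem}\label{thm:example}
Let $p=2$ and $P=\la a,t\mid a^{16}=t^4=1,\ tat^{-1}=a^3\ra$. A group $3_+^{1+2}\rtimes P$ has a nilpotent block with defect group $P$ which is globally isotypic to $\O P$, but not $2$-permutation equivalent to $\O P$.
\end{theorem}

McHugh \cite{McH} had found isotypic blocks that are not $p$-permutation equivalent among Galois conjugate blocks. Theorem \ref{thm:example} shows that this also happens for Morita equivalent blocks. Thus Huang's guess holds for $p$-permutation and splendid Rickard equivalences once compatibility is required, and holds as stated for generalized quaternion defect groups. For global isotypies it fails, even when $\O Hc=\O P$. We do not obtain a criterion for global isotypy when the blocks are not nilpotent and $P$ is not generalized quaternion.

Section \ref{s2} collects the results that we quote. In Section \ref{s3} we attach an element of $\Z/2$ to each block with a generalized quaternion defect group. Applying this to local subquotients proves Theorem \ref{thm:main} in Section \ref{s4}. Nilpotent blocks are treated in Section \ref{s5}.

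\medskip\noindent\textbf{Notation and terminology.} A block is a primitive central idempotent, and we use one symbol for a block over $\O$ and its image over $k$. We regard $K$-valued characters as complex characters. The group $Q_8$ counts as generalized quaternion, and the Klein four group as dihedral. Unexplained terminology is that of \cite{Lin}.

\section{Endopermutation sources and isotypies}\label{s2}

\begin{void}\label{void:Dade}
For a capped endopermutation $kP$-module $V$ and $Q\leq P$, the slashed module $V[Q]$ is the $k[N_P(Q)/Q]$-module with $\End_k(V[Q])\cong\End_k(V)(Q)$. This gives a homomorphism $D(P)\to D(N_P(Q)/Q)$, written $v\mapsto v[Q]$. We use the following facts; see \cite{Th} for a survey.
\begin{enumerate}
\item[(a)] An indecomposable capped endopermutation module has dimension prime to $p$. It is endotrivial if and only if its class $v$ satisfies $v[Q]=0$ for all $Q\neq1$.
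\item[(b)] Restriction, inflation and $v\mapsto v[Q]$ preserve $D^\Omega$. If $p$ is odd or $P$ is dihedral, then $D(P)=D^\Omega(P)$ \cite{Bouc}.
\item[(c)] Let $P$ be generalized quaternion of order $2^n$. The dimension of an endotrivial $kP$-module is $\pm1$ modulo $2^n$ if its class lies in $D^\Omega(P)$, and $2^{n-1}\pm1$ modulo $2^n$ otherwise \cite{CT,Bouc}.
\item[(d)] Let $p=2$. The group $D(P)/D^\Omega(P)$ is generated by classes obtained from endotrivial modules of generalized quaternion sections by inflation and tensor induction. If $v\notin D^\Omega(P)$, then there is $S\leq P$ such that $N_P(S)/S$ is generalized quaternion and $v[S]\notin D^\Omega(N_P(S)/S)$. (This is the description of $D/D^\Omega$ by a genetic basis in \cite[Sections 8--10]{Bouc}.)
\end{enumerate}
If $W$ is a capped endopermutation module over $\O$ or $k$, with cap $W_0$, then $W\otimes W_0^*$ is a permutation module with a trivial summand. Over $\O$, the character $\rho$ of $W$ satisfies $|\rho(u)|^2=\dim_k\End_\O(W)(\la u\ra)$.
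\end{void}

\begin{notation}\label{not:blocks}
Let $b$ be a block of $\O G$ with maximal Brauer pair $(P,b_P)$ and fusion system $\F$. For $Q\leq P$, let $b_Q$ be the block of $C_G(Q)$ with $(Q,b_Q)\leq(P,b_P)$. For $u\in P$ and $\chi\in\Z\Irr(b)$, put $d^u\chi(s)=\chi(b_{\la u\ra}us)$, where $s\in C_G(u)$ is $p$-regular. Put
$$\la\chi,\psi\ra_u=\frac1{|C_G(u)|}\sum_s d^u\chi(s)\,\overline{d^u\psi(s)}.$$
By Brauer's second main theorem, $\la\chi,\psi\ra=\sum_u\la\chi,\psi\ra_u$, where $u$ runs over representatives of the $\F$-classes of $P$. If $\lambda$ is an $\F$-stable generalized character of $P$, there is $\lambda*\chi\in\Z\Irr(b)$ with $d^u(\lambda*\chi)=\lambda(u)d^u\chi$ for all $u$ \cite{BrP1}. The same notation is used for the blocks $b_Q$.

Let $c$ be a block whose defect group and fusion system have been identified with $P$ and $\F$. An \emph{almost global isotypy} is a family of perfect isometries $\Phi_Q:\Z\Irr(c_Q)\to\Z\Irr(b_Q)$, for $Q\leq P$, which is equivariant for the isomorphisms in $\F$ and satisfies
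\begin{equation}\label{eq:isotypy}
d^u\circ\Phi_Q=\omega_Q(u)\,\bar\Phi_{Q\la u\ra}\circ d^u\qquad(u\in C_P(Q))
\end{equation}
for some signs $\omega_Q(u)$. Here $\bar\Phi_R$ is the map induced on generalized Brauer characters. The family is a \emph{global isotypy} if all the signs are $1$. Since $d^u\neq0$, the signs are determined by the family, and so they are equivariant too.
\end{notation}

\begin{void}\label{void:setting}
Let $M$ and $V$ be as in Theorem \ref{thm:main}. By results of Puig \cite{Puig} (see \cite[Theorems 9.11.2 and 9.11.9]{Lin}), we may identify $P$ with a defect group of both blocks and choose source idempotents $i$ of $b$ and $j$ of $c$ as follows. They determine the same fusion system $\F$ on $P$, the class $[V]$ is $\F$-stable, and $M$ is a summand of
$$kGi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(V)\otimes_{kP}jkH.$$
Moreover, as interior $P$-algebras,
\begin{equation}\label{eq:embedding}
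ikGi\cong e\,(\End_k(V)\otimes_k jkHj)\,e
\end{equation}
for a $P$-fixed idempotent $e$. Conversely, such an isomorphism of source algebras, with $V$ indecomposable and capped, yields a Morita equivalence of this form.

Let $(P,b_P)$ and $(P,c_P)$ be the Brauer pairs determined by $i$ and $j$. The maximal Brauer pairs of a $p$-permutation equivalence $\gamma$ form one $G\times H$-conjugacy class, and each of them identifies the two defect groups and fusion systems \cite[Theorem 1.1]{BP}. We call $\gamma$ \emph{compatible with $M$} if $(\Delta P,b_P\otimes c_P^*)$ is one of them. This holds, for instance, if every constituent of $\gamma$ is a summand of some $\O Gi\otimes_{\O Q}j\O H$ with $Q\leq P$. A splendid Rickard complex is compatible with $M$ if its Euler characteristic is.
\end{void}

The next result uses the lifting of $M$ to $\O$ due to Kessar and Linckelmann \cite{KL}.

\begin{theorem}[{Huang \cite[Theorems 1.4 and 1.7, equation (7.3)]{H1}}]\label{thm:almost}
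In the setting of \ref{void:setting} there is an almost global isotypy $(\Phi_Q)_{Q\leq P}$ with the following property. If $Q$ is fully $\F$-centralized, then $\omega_Q(u)$ is the sign of $\rho_Q(u)$. Here $\rho_Q$ is the integer-valued character of an endopermutation $\O C_P(Q)$-module $V_Q$ that lifts the cap of the restriction of $V[Q]$ to $C_P(Q)$.
\end{theorem}

\section{An invariant of blocks with quaternion defect groups}\label{s3}

In this section $p=2$, and $b$ has a generalized quaternion defect group $P$ of order $2^n$.

\begin{notation}
Let $z$ be the involution of $P$, and put $Z=\la z\ra$ and $C=C_G(Z)$. Every nontrivial subgroup of $P$ contains $z$, so $b_Z$ has defect group $P$ and fusion system $\F$. Define
$$r:\Z\Irr(b)\to\Z\Irr(b_Z),\qquad r\chi(g)=\chi(b_Zg).$$
For $u\neq1$ we have $C_G(u)\leq C$, and the second main theorem gives $d^ur\chi=d^u\chi$. Hence
\begin{equation}\label{eq:difference}
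\la r\chi,r\chi\ra-\la\chi,\chi\ra=\la r\chi,r\chi\ra_1-\la\chi,\chi\ra_1.
\end{equation}
Modulo $2$, the left side is additive in $\chi$. If $d^1\chi=0$, then $d^1r\chi=0$ and the right side vanishes. Since $d^1$ maps $\Z\Irr(b)$ onto $X:=\Z\IBr(b)$, there is a homomorphism $\kappa:X\to\Z/2$ with
$$\kappa(d^1\chi)=\la r\chi,r\chi\ra-\la\chi,\chi\ra\pmod2.$$
We also define $\delta:X\to\Z/2$ by $\delta(x)=x(1)/|G:P|_2$. For irreducible $\chi$, we have $\delta(d^1\chi)=1$ exactly when the height $h(\chi)$ is $0$. We view $\la\ ,\ \ra_1$ as a positive definite form on $X$.
\end{notation}

We need two classical facts.
\begin{enumerate}
\item[(B)] Let $u\in Z$ and $\chi,\psi\in\Irr(b)$. Then $2^{n-h(\chi)}\la\chi,\psi\ra_u$ is an integer, and it is odd if and only if $h(\psi)=0$. This is Brauer's result on contributions of major subsections \cite[(5G), (5H)]{Brauer}.
\item[(O)] The rank $l$ of $X$ is at most $3$, and $l=2$ occurs only for $n\geq4$. At least $l-1$ characters in $\Irr(b)$ have height $n-2$. This is due to Olsson \cite{Olsson}; see also \cite[Theorem 8.1]{Sambale}.
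\end{enumerate}
Let $\Sigma$ be the set of irreducible characters of $b$ of height $n-2$, and note that $n-2>0$. By (B) and linearity, for $x,y\in X$ and $\sigma\in\Sigma$,
\begin{equation}\label{eq:parities}
2^n\la x,y\ra_1\equiv\delta(x)\delta(y)\quad\text{and}\quad4\la x,d^1\sigma\ra_1\equiv\delta(x)\pmod2.
\end{equation}

\begin{lemma}\label{lem:special}
Let $\sigma\in\Sigma$. Then $\la\sigma,\sigma\ra_1=\la\sigma,\sigma\ra_z=\frac12$, and $d^u\sigma=0$ for $u\notin Z$. Moreover, $\kappa(d^1\sigma)=0$.
\end{lemma}

\begin{proof}
Let $u\in Z$. By (B), $\la\sigma,\sigma\ra_u\in\frac12\Z$. It is positive, because $\la\sigma,\chi\ra_u\neq0$ for $\chi$ of height $0$. The nonnegative numbers $\la\sigma,\sigma\ra_u$ add up to $1$ over all classes of $u$, so the first assertion follows.

Thus $\psi=r\sigma$ vanishes on the elements of $C$ whose $2$-part is not in $Z$, and $\la\psi,\psi\ra_z=\frac12$. Write $\psi=\psi_++\psi_-$, where $z$ acts as $\pm1$ in the constituents of $\psi_\pm$. Since $2\psi_+(g)=\psi(g)+\psi(zg)$, the generalized character $\psi_+$ of $C/Z$ vanishes on $2$-singular elements. It is therefore an integral combination of projective characters of $C/Z$. The restriction of $\psi_-$ to elements of odd order is a generalized Brauer character of $C$, and hence of $C/Z$. Consequently
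$$m=\frac1{|C/Z|}\sum_s\psi_+(s)\overline{\psi_-(s)}$$
is an integer, where $s$ runs over the elements of odd order in $C$. From $\psi(zs)=\psi_+(s)-\psi_-(s)$ we get $\la\psi,\psi\ra_1-\la\psi,\psi\ra_z=2m$. Hence $\la\psi,\psi\ra=1+2m$, and $\kappa(d^1\sigma)=0$.
\end{proof}

\begin{lemma}\label{lem:generate}
The kernel of $\delta$ is generated by $2X$ and the elements $d^1\sigma$ with $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
The space $\ker\delta/2X$ has dimension $l-1$. By (O) we can choose distinct $\sigma_1,\dots,\sigma_{l-1}\in\Sigma$. It suffices to show that the elements $x_i=d^1\sigma_i$ are linearly independent modulo $2X$. If $l=1$ there is nothing to prove.

Let $l=2$ and suppose $x_1=2x$. Then $\la x,x_1\ra_1=\frac14$, so $\delta(x)=1$ by \eqref{eq:parities}. Hence $2^n\la x,x\ra_1=2^{n-3}$ is odd, which contradicts $n\geq4$.

Let $l=3$. By (B) and the Cauchy--Schwarz inequality, $\la x_1,x_2\ra_1\in\{0,\pm\frac12\}$. Suppose that it is nonzero. Then $x_1=\pm x_2$, and comparing degrees gives $x_1=x_2$. As $\la\sigma_1,\sigma_2\ra=0$, Lemma \ref{lem:special} yields $\la\sigma_1,\sigma_2\ra_z=-\frac12$. So $d^z(\sigma_1+\sigma_2)=0$, and $\sigma_1+\sigma_2$ vanishes on all $2$-singular elements. Its degree $2\sigma_1(1)$ is then divisible by $|G|_2$. This is impossible, since $\sigma_1(1)_2=|G|_2/4$. Therefore $\la x_1,x_2\ra_1=0$.

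If $x_1=2x$, then $\la x,x_1\ra_1=\frac14$ and $\la x,x_2\ra_1=0$, so \eqref{eq:parities} gives two different values for $\delta(x)$. The case $x_2=2x$ is the same. If $x_1+x_2=2x$, then $\la x,x_1\ra_1=\frac14$ gives $\delta(x)=1$, whereas $2^n\la x,x\ra_1=2^{n-2}$ is even. This again contradicts \eqref{eq:parities}.
\end{proof}

By Lemmas \ref{lem:special} and \ref{lem:generate}, $\kappa$ is either $0$ or $\delta$. This justifies the next definition.

\begin{definition}
Let $\xi(b)\in\Z/2$ be the class of $1+\la r\chi,r\chi\ra$, where $\chi$ is any irreducible character of $b$ of height $0$.
\end{definition}

In other words, $\xi(b)=0$ if and only if $r\chi$ has an odd number of irreducible constituents, counted with multiplicity. Maximal Brauer pairs are conjugate, so $\xi(b)$ depends only on $b$. If $b$ is principal, then so is $b_Z$, and the trivial character shows that $\xi(b)=0$. For the block of $\SU_3(2)$ in \cite{H2}, a character of degree $3$ restricts with constituents of degrees $1$ and $2$, so that $\xi(b)=1$.

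\begin{lemma}\label{lem:change}
Let $c$ be a block with the same defect group $P$ and fusion system $\F$ as $b$. Let $(\Phi_Q)$ be an almost global isotypy between $b$ and $c$. Suppose that $\rho$ is a character of $P$ with $\rho(u)=\omega_1(u)\omega_Z(u)$ for all $u\neq1$. Then
$$\xi(b)-\xi(c)\equiv\frac{\rho(1)^2-1}{2^n}\pmod2.$$
\end{lemma}

\begin{proof}
Since the signs are equivariant, $\rho$ is $\F$-stable. Take $\chi\in\Irr(c)$ of height $0$, and put $\psi=\Phi_Z(r\chi)$ and $\psi'=r(\Phi_1\chi)$. For $u\neq1$ we have $Z\la u\ra=\la u\ra$, so \eqref{eq:isotypy} gives
$$d^u\psi'=\omega_1(u)\bar\Phi_{\la u\ra}d^u\chi,\qquad d^u\psi=\omega_Z(u)\bar\Phi_{\la u\ra}d^u\chi.$$
Hence $\psi'-\rho*\psi$ vanishes on $2$-singular elements, and is an integral combination of projective characters of $C$. The Cartan matrix of $C$ is twice that of $C/Z$, so $\psi'-\rho*\psi$ has even norm. Therefore
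$$\la\psi',\psi'\ra\equiv\la\rho*\psi,\rho*\psi\ra=\la\psi,\psi\ra+(\rho(1)^2-1)\la\psi,\psi\ra_1\pmod2.$$
Perfect isometries preserve heights and the form $\la\ ,\ \ra_1$. Thus $\la\psi',\psi'\ra\equiv1+\xi(b)$ and $\la\psi,\psi\ra\equiv1+\xi(c)$. By \eqref{eq:difference}, the number $\la\psi,\psi\ra_1=\la r\chi,r\chi\ra_1$ differs from $\la\chi,\chi\ra_1$ by an integer. So $2^n\la\psi,\psi\ra_1$ is odd by (B), and the result follows.
\end{proof}

\begin{proposition}\label{prop:quaternion}
Let $b$ and $c$ be blocks with generalized quaternion defect groups.
\begin{enumerate}
\item[\rm (i)] If $b$ and $c$ are globally isotypic, then $\xi(b)=\xi(c)$.
\item[\rm (ii)] In the setting of \ref{void:setting}, $\xi(b)=\xi(c)$ if and only if $[V]\in D^\Omega(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma \ref{lem:change} with $\rho=1$.

For (ii), use the family of Theorem \ref{thm:almost}. Let $W$ be the cap of $V_1\otimes_\O V_Z^*$ and $\rho$ its character. The class $w$ of $k\otimes_\O W$ is $[V]$ minus the inflation of $[V[Z]]$. Thus $w[Z]=0$, and hence $w[Q]=0$ for all $Q\neq1$. By \ref{void:Dade} (a), $k\otimes_\O W$ is endotrivial, so $|\rho(u)|=1$ for $u\neq1$.

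The module $V_1\otimes V_Z^*\otimes W^*$ is a permutation module with a trivial summand. So $\rho_1(u)\rho_Z(u)\overline{\rho(u)}>0$, which gives $\rho(u)=\omega_1(u)\omega_Z(u)$ for $u\neq1$. Thus Lemma \ref{lem:change} applies.

Since $P/Z$ is dihedral, \ref{void:Dade} (b) shows that $[V]\in D^\Omega(P)$ if and only if $w\in D^\Omega(P)$. The integer $(\rho(1)^2-1)/2^n$ is even if $\rho(1)\equiv\pm1$ modulo $2^n$, and odd if $\rho(1)\equiv2^{n-1}\pm1$ modulo $2^n$. Now \ref{void:Dade} (c) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s4}

\begin{notation}
Let $p=2$ and let $b$ be any block, with $P$ and $\F$ as in Notation \ref{not:blocks}. Let $S\leq P$ be fully $\F$-normalized, and put
$$T=N_P(S),\qquad\bar T=T/S,\qquad G_S=TC_G(S),\qquad\bar G=G_S/S.$$
Then $b_S$ is a block of $G_S$ with defect group $T$. Since $G_S/C_G(S)$ is a $2$-group, the image $\bar b_S$ of $b_S$ in $\O\bar G$ is a block with defect group $\bar T$ \cite[Theorem 9.10]{Navarro}. For a block $c$ of $\O H$ we define $H_S$, $\bar H$ and $\bar c_S$ likewise.

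Let $\mathcal Q(\F)$ be the set of fully normalized subgroups $S$ for which $\bar T$ is generalized quaternion. Define
$$\xi_b:\mathcal Q(\F)\to\Z/2,\qquad\xi_b(S)=\xi(\bar b_S).$$
If $b$ is principal, then every $\bar b_S$ is principal by Brauer's third main theorem, and so $\xi_b=0$.
\end{notation}

\begin{proposition}\label{prop:pperm}
Let $\gamma$ be a $2$-permutation equivalence between $b$ and $c$. Identify the defect groups so that $(\Delta P,b_P\otimes c_P^*)$ is a maximal Brauer pair of $\gamma$. Then $\xi_b=\xi_c$.
\end{proposition}

\begin{proof}
Let $S\in\mathcal Q(\F)$ and $Y=N_{G_S\times H_S}(\Delta S)$. The groups $G_S$ and $H_S$ induce the same automorphisms of $S$. Hence \cite[Theorem 11.4]{BP} applies. It says that the Brauer construction of $\gamma$ at $(\Delta S,b_S\otimes c_S^*)$, lifted to $\O Y$ and induced to $G_S\times H_S$, is a $2$-permutation equivalence $\tilde\gamma$ between $\O G_Sb_S$ and $\O H_Sc_S$.

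So $\tilde\gamma$ is an integral combination of $2$-permutation bimodules $U$, projective on both sides, that are induced from $\O Y$-modules on which $\Delta S$ acts trivially. Let $I$ be the augmentation ideal of $\O S$. Since $S$ is normal in $G_S$ and in $H_S$, we have $IU=UI$. Therefore
$$\bar U:=\O\bar G\otimes_{\O G_S}U\cong U\otimes_{\O H_S}\O\bar H$$
is a $2$-permutation $\O\bar G$-$\O\bar H$-bimodule, projective on both sides. As $U$ is free over $\O S$, multiplication by $\sum_{s\in S}s$ identifies coinvariants with invariants. This gives $\overline{U^*}\cong\bar U^*$. For two such bimodules it follows that
$$\bar U_1\otimes_{\O\bar H}\bar U_2^*\cong\O\bar G\otimes_{\O G_S}(U_1\otimes_{\O H_S}U_2^*)\otimes_{\O G_S}\O\bar G,$$
and similarly with $G$ and $H$ exchanged. Thus $U\mapsto\bar U$ sends $\tilde\gamma$ to a $2$-permutation equivalence between $\bar b_S$ and $\bar c_S$. These blocks are then globally isotypic by \cite[Theorem 15.4]{BP}, and Proposition \ref{prop:quaternion} (i) gives $\xi_b(S)=\xi_c(S)$.
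\end{proof}

Next we pass from $M$ to the same subquotients. The corresponding statement before factoring out $S$ is due to Puig and Zhou \cite{PZ}. We give a direct argument that keeps track of the source.

\begin{proposition}\label{prop:localMorita}
In the setting of \ref{void:setting}, let $S\in\mathcal Q(\F)$. Then $k\bar G\bar b_S$ and $k\bar H\bar c_S$ are Morita equivalent via a bimodule whose source is the cap of $V[S]$. Consequently, $\xi_b(S)=\xi_c(S)$ if and only if $[V[S]]\in D^\Omega(\bar T)$.
\end{proposition}

\begin{proof}
Let $E$ be an interior $P$-algebra over $k$. The group $\bar T$ acts on $E(S)$, and we form the skew group algebra $E(S)\rtimes\bar T$. Let $E^\sharp$ be its quotient by the ideal generated by the elements
$$y_u=\Br_S(u\cdot1_E)^{-1}\,\bar u-1\qquad(u\in C_P(S)),$$
where $\bar u=uS\in\bar T$. This is an interior $\bar T$-algebra. For $e\in E^P$, let $e^\sharp$ be the image of $\Br_S(e)$ in $E^\sharp$. The construction has three properties.

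(1) $(kG)^\sharp\cong k\bar G$. Indeed, $(kG)(S)=kC_G(S)$, and the multiplication map $C_G(S)\rtimes\bar T\to\bar G$ is surjective with kernel $\{(u^{-1},\bar u)\mid u\in C_P(S)\}$.

(2) $(eEe)^\sharp\cong e^\sharp E^\sharp e^\sharp$ for every idempotent $e\in E^P$. Indeed, the elements $y_u$ centralize $E(S)$ and are permuted by $\bar T$. So the ideal they generate is the left ideal they generate, and this is compatible with cutting by $\Br_S(e)$.

(3) $(\End_k(V)\otimes E)^\sharp\cong\End_k(V[S])\otimes E^\sharp$. Indeed, $\End_k(V)$ has a $P$-stable basis, so the Brauer quotient of the tensor product is $\End_k(V[S])\otimes E(S)$. Let $t_V$ be the action of $t\in\bar T$ on $V[S]$. Sending $t$ to $t_V\otimes t$ identifies the skew group algebra with $\End_k(V[S])\otimes(E(S)\rtimes\bar T)$. For $u\in C_P(S)$, the elements $\Br_S(u\cdot1)$ and $\bar u_V$ induce the same automorphism of $\End_k(V[S])$ and have $2$-power order, so they are equal. Hence $y_u$ corresponds to $1\otimes y_u$.

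Applying (1)--(3) to \eqref{eq:embedding} identifies $i^\sharp k\bar Gi^\sharp$ with a corner, cut out by a $\bar T$-fixed idempotent, of
$$A=\End_k(V[S])\otimes j^\sharp k\bar Hj^\sharp.$$
Here $i^\sharp$ belongs to $\bar b_S$ and $j^\sharp$ belongs to $\bar c_S$.

We claim that $\Br_{\bar T}(i^\sharp)\neq0$. The difference $\Br_S(i)-\Br_T(i)$ is a combination of sums over nontrivial $T$-orbits in $C_G(S)$. The image of such a sum in $k\bar G$ is either zero or supported on elements not fixed by $\bar T$. So $\Br_{\bar T}(i^\sharp)$ is the image of the nonzero idempotent $\Br_T(i)$. This image is nonzero because $kG_S\to k\bar G$ has nilpotent kernel.

Hence a primitive decomposition of $i^\sharp$ in $(k\bar G)^{\bar T}$ contains a source idempotent $i_0$ of $\bar b_S$. The image of $i_0$ is primitive in $A^{\bar T}$. It is therefore conjugate to a summand of $s\otimes j_0$, for some primitive idempotents $s\in\End_k(V[S])^{\bar T}$ and $j_0\in(j^\sharp k\bar Hj^\sharp)^{\bar T}$. Since $\Br_{\bar T}(i_0)\neq0$, both $\Br_{\bar T}(s)$ and $\Br_{\bar T}(j_0)$ are nonzero. So $sV[S]$ is a cap of $V[S]$, and $j_0$ is a source idempotent of $\bar c_S$. We have obtained an isomorphism of the form \eqref{eq:embedding} for $\bar b_S$ and $\bar c_S$, which gives the Morita equivalence. The last assertion follows from Proposition \ref{prop:quaternion} (ii).
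\end{proof}

\begin{proposition}\label{prop:detect}
In the setting of \ref{void:setting} with $p=2$, we have $\xi_b=\xi_c$ if and only if $[V]\in D^\Omega(P)$.
\end{proposition}

\begin{proof}
Put $v=[V]$. If $v\in D^\Omega(P)$, then $\xi_b=\xi_c$ by \ref{void:Dade} (b) and Proposition \ref{prop:localMorita}.

Suppose that $v\notin D^\Omega(P)$. Choose $S\leq P$ of largest order with $v[S]\notin D^\Omega(N_P(S)/S)$. There is a morphism $\varphi:N_P(S)\to P$ in $\F$ such that $\varphi(S)$ is fully normalized. Since $v$ is $\F$-stable, $v[S]$ is the restriction of $v[\varphi(S)]$ along $\varphi$. So we may replace $S$ by $\varphi(S)$ and assume that $S$ is fully normalized.

Apply \ref{void:Dade} (d) to $v[S]\in D(\bar T)$. We obtain a subgroup $\bar R=R/S$ such that $N_{\bar T}(\bar R)/\bar R$ is generalized quaternion and $v[S][\bar R]$ is not in $D^\Omega$. This class is a restriction of $v[R]$, so $R=S$ by maximality. Hence $S\in\mathcal Q(\F)$, and Proposition \ref{prop:localMorita} gives $\xi_b(S)\neq\xi_c(S)$.
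\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By \cite[Theorem 1.1]{H3}, $V$ has an $\F$-stable endosplit $p$-permutation resolution $L$. By \cite[Theorem 9.11.5]{Lin}, a summand of $kGi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(L)\otimes_{kP}jkH$ is a splendid Rickard complex. It lifts to $\O$ by \cite[Theorem 5.2]{Rickard}, and the form of its terms shows that it is compatible with $M$. This gives (ii). Passing to the Euler characteristic gives (ii)$\Rightarrow$(iii).

For odd $p$, condition (i) always holds, so let $p=2$. Then (iii)$\Rightarrow$(i) follows from Propositions \ref{prop:pperm} and \ref{prop:detect}.

Suppose that one of the blocks, say $c$, is principal, and let $\gamma$ be any $2$-permutation equivalence between $b$ and $c$. A maximal Brauer pair of $\gamma$ can be conjugated so that its $G$-component is $(P,b_P)$. The invariant of $c$ vanishes for every choice of maximal Brauer pair, so Proposition \ref{prop:pperm} gives $\xi_b=0$. Thus $\xi_b=\xi_c$, and (i) holds by Proposition \ref{prop:detect}.

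Finally, let $P$ be generalized quaternion. Any $2$-permutation equivalence gives (iv) by \cite[Theorem 15.4]{BP}, and (iv)$\Rightarrow$(i) by Proposition \ref{prop:quaternion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:principal}]
We may assume that $p=2$. Both $\xi_b$ and $\xi_c$ vanish, so Proposition \ref{prop:detect} and Theorem \ref{thm:main} apply.
\end{proof}

\begin{remark}\label{rem:swap}
Let $B$ be the block algebra of $\SU_3(2)$ from \cite{H2}, and let $M_0$ be its Morita equivalence with $\O Q_8$, with source $V_0$ of rank $3$. Then $M_0\otimes_\O M_0^*$ is a Morita equivalence between $B\otimes\O Q_8$ and $\O Q_8\otimes B$. The class of its source restricts to $[k\otimes_\O V_0]$ on the first factor $Q_8$, so it is not in $D^\Omega(Q_8\times Q_8)$. Nevertheless the two blocks are splendidly Morita equivalent, by exchanging the factors. So compatibility is needed in Theorem \ref{thm:main}.
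\end{remark}

\section{Proofs of Theorems \ref{thm:nilpotent} and \ref{thm:example}}\label{s5}

Let $p=2$, and let $b$ and $c$ be nilpotent blocks. Identify their defect groups by an arbitrary isomorphism $\varphi$. Both fusion systems are then $\F_P(P)$, in which every subgroup is fully centralized. By Puig's theorem \cite[Theorem 8.11.5]{Lin}, the source algebras are $\End_k(V_b)\otimes kP$ and $\End_k(V_c)\otimes kP$, where $V_b$ and $V_c$ are sources of the simple modules. So \eqref{eq:embedding} holds with $V$ the cap of $V_b\otimes V_c^*$. Thus every $\varphi$ comes from a Morita equivalence $M_\varphi$ whose source has class $v_b-\varphi^*v_c$.

\begin{proof}[Proof of Theorem \ref{thm:nilpotent} (i)]
Every $2$-permutation equivalence is compatible with $M_\varphi$ for some $\varphi$. The first assertion therefore follows from Theorem \ref{thm:main}. It shows that $b\mapsto v_b$ induces an injection from the equivalence classes to the $\Aut(P)$-orbits on $D(P)/D^\Omega(P)$.

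Mazza \cite{Mazza} realized every sum of the generators in \ref{void:Dade} (d) as the class of a source of a simple module of a $2$-nilpotent group, with vertex $P$. The block of such a module is nilpotent with defect group $P$. So the map is surjective.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $\alpha$ and $\beta$ be integer-valued generalized characters of a $2$-group $Q$. If all values of $\beta$ are odd and $\alpha/\beta$ is integer-valued, then $\alpha/\beta$ is a generalized character.
\end{lemma}

\begin{proof}
Let $m$ be the product of the distinct values $a$ of $\beta$. The identity $\prod_a(\beta-a)=0$ shows that $m/\beta$ is an integral polynomial in $\beta$. Hence $\la\alpha/\beta,\chi\ra\in\frac1m\Z$ for every irreducible character $\chi$. Also $|Q|\la\alpha/\beta,\chi\ra$ is an algebraic integer. Since $m$ is odd, $\la\alpha/\beta,\chi\ra\in\Z$.
\end{proof}

The following proof compares a given global isotypy with the family of Theorem \ref{thm:almost}. This is the method used for $Q_8$ in \cite[Section 4]{H2}.

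\begin{proof}[Proof of Theorem \ref{thm:nilpotent} (ii)]
The existence of a global isotypy does not depend on the choice of maximal Brauer pairs. So it suffices to fix $\varphi$ and show that a global isotypy for this identification exists if and only if $[V]$ admits central signs. Let $\Phi_Q$, $V_Q$, $\rho_Q$ and $\omega_Q$ be given by Theorem \ref{thm:almost} for $M_\varphi$. For a conjugation-invariant sign function $\varepsilon$, put
$$\mu_Q(u)=\varepsilon(Q\la u\ra)\,\omega_Q(u)\qquad(u\in C_P(Q)),$$
and let $f_Q$ be the function \eqref{eq:signs}.

We first show that $f_Q$ is a generalized character if and only if $\mu_Q$ is. The $kC_P(Q)$-module $V[Q]\otimes_\O V_Q^*$ is a permutation module; let $\pi_Q$ be the corresponding permutation character. Taking the Brauer quotient of its endomorphism algebra at $\la u\ra$ gives
$$\pi_Q(u)=|\rho_Q(u)|\dim_kV[Q\la u\ra].$$
Hence $f_Q\rho_Q=\mu_Q\pi_Q$. All values of $\rho_Q$ and $\pi_Q$ are odd, since $V$ and $V_Q$ have odd rank. The claim now follows from Lemma \ref{lem:divide}.

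The block $c_Q$ is nilpotent with defect group $C_P(Q)$. By \cite{BrP2} and Puig's theorem, it has one irreducible Brauer character, and it has a character $\chi_Q$ with the following properties. We have $d^u\chi_Q\neq0$ for all $u\in C_P(Q)$, and $\lambda\mapsto\lambda*\chi_Q$ is a perfect isometry $\Z\Irr(C_P(Q))\to\Z\Irr(c_Q)$.

Suppose that $(\Psi_Q)$ is a global isotypy. The groups of generalized Brauer characters have rank one, so $\bar\Psi_Q=\varepsilon(Q)\bar\Phi_Q$ for signs $\varepsilon(Q)$. By equivariance, $\varepsilon$ is conjugation-invariant. Put $T_Q=\Phi_Q^{-1}\circ\Psi_Q$. Comparing \eqref{eq:isotypy} for the two families gives
$$d^u\circ T_Q=\mu_Q(u)\,d^u.$$
Write $T_Q\chi_Q=\lambda*\chi_Q$ with $\lambda$ a generalized character. Applying $d^u$ gives $\lambda(u)=\mu_Q(u)$ for all $u$. So every $\mu_Q$ is a generalized character, and $[V]$ admits central signs.

Conversely, suppose that every $\mu_Q$ is a generalized character for some $\varepsilon$. Then $\mu_Q$ has norm $1$, so it is a linear character up to sign. Multiplication by a linear character is induced by an automorphism of $\O C_P(Q)$. Hence $\Psi_Q(\chi)=\Phi_Q(\mu_Q*\chi)$ defines a perfect isometry. The family $(\Psi_Q)$ is equivariant because $\Phi$, $\omega$ and $\varepsilon$ are. We have $\bar\Psi_Q=\mu_Q(1)\bar\Phi_Q=\varepsilon(Q)\bar\Phi_Q$. For $R=Q\la u\ra$ it follows that
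$$d^u\circ\Psi_Q=\omega_Q(u)\mu_Q(u)\,\bar\Phi_R\circ d^u=\varepsilon(R)\,\bar\Phi_R\circ d^u=\bar\Psi_R\circ d^u.$$
So $(\Psi_Q)$ is a global isotypy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\alpha,\beta$ be generators of $Q_8$. There is a surjection $\pi:P\to Q_8$ with $\pi(a)=\alpha$ and $\pi(t)=\beta$. Since $3$ has order $4$ modulo $16$, we have $Z(P)=\la a^8\ra\leq\ker\pi$. Both groups have Frattini quotient of order $4$, so $\ker\pi$ lies in the Frattini subgroup of $P$. Hence every proper subgroup of $P$ has cyclic image in $Q_8$.

By \cite[Section 3]{H2}, the group $\SU_3(2)=3_+^{1+2}\rtimes Q_8$ has a simple module of dimension $3$ which remains simple on $3_+^{1+2}$. Its restriction $V_0$ to $Q_8$ is indecomposable, with $\End_k(V_0)\cong k\oplus kQ_8$. Inflate this simple module to $G=3_+^{1+2}\rtimes P$, where $P$ acts through $\pi$, and let $b$ be its block. The group $G$ is $2$-nilpotent and the module has odd dimension. So $b$ is nilpotent with defect group $P$, and $v_b$ is the class of the inflation $V$ of $V_0$.

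We have $V[\ker\pi]\cong V_0$, and $[V_0]\notin D^\Omega(Q_8)$ by \ref{void:Dade} (c). Thus $v_b\notin D^\Omega(P)$. By Theorem \ref{thm:nilpotent} (i), $b$ is not $2$-permutation equivalent to $\O P$.

It remains to find central signs. The dimension of $V[Q]$ is $3$ if $\pi(Q)=1$, and is $1$ otherwise. Put $\varepsilon(Q)=-1$ if $|\pi(Q)|=2$, and $\varepsilon(Q)=1$ otherwise. We check the function $f_Q$ of \eqref{eq:signs} in three cases.

If $\pi(Q)=1$, then $f_Q(u)$ is $3$, $-1$ or $1$ according as $\pi(u)$ has order $1$, $2$ or $4$. So $f_Q$ is the restriction of $(1+\theta)\circ\pi$, where $\theta$ is the irreducible character of $Q_8$ of degree $2$.

If $|\pi(Q)|=2$, then $Q\not\leq Z(P)$. So $C_P(Q)\neq P$, and $\pi(C_P(Q))$ lies in a cyclic group of order $4$. Now $f_Q(u)$ is $-1$ if $\pi(u)^2=1$, and is $1$ otherwise. Thus $-f_Q$ is a linear character.

If $|\pi(Q)|\geq4$, then $f_Q$ is the trivial character.

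Therefore $v_b$ admits central signs, and $b$ is globally isotypic to $\O P$ by Theorem \ref{thm:nilpotent} (ii).
\end{proof}

\end{document}
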